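# Chapoton's anticyclic operads without Koszul duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapoton proved that Perm, Dias, Leib, Zinb, Dend and PreLie are anticyclic operads and determined their characters. We give a short proof of the whole theorem. The structures are obtained from a symplectic plane, without testing any relation against the cyclic action. The characters come from explicit surjections and dimension counts. No Koszulness theorem, bar complex or Legendre transform is used.

## 1. The theorem and what is new

We work over $\mathbb Q$. For a cyclic or anticyclic operad $O$, let $O\langle n+1\rangle$ denote $O(n)$ with its action of $\mathfrak S_{n+1}$. Using Frobenius characteristics, put
$$\operatorname{ch}O=\sum_{n\ge1}\operatorname{ch}O(n),\qquad \operatorname{Ch}O=\sum_{n\ge2}\operatorname{ch}O\langle n\rangle .$$
Let $H_n$ be the reflection representation of $\mathfrak S_n$, let $\varphi$ be Euler's function, and write $x*y=x\prec y+x\succ y$.

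**Theorem** (Chapoton [1]).

**(a)** *The diagrams*
$$\mathrm{Perm}\leftarrow\mathrm{Dias}\leftarrow\mathrm{Leib},\qquad \mathrm{Zinb}\leftarrow\mathrm{Dend}\leftarrow\mathrm{PreLie}$$
*are diagrams of anticyclic operads, in exactly one way such that*
$$\langle x\dashv y,z\rangle=-\langle y\vdash z,x\rangle,\qquad \langle x\vdash y,z\rangle=\langle y\dashv z-y\vdash z,x\rangle, \tag{1}$$
$$\langle x\prec y,z\rangle=\langle x,y*z\rangle=\langle z\succ x,y\rangle. \tag{2}$$
*These rules also define unique anticyclic structures on the nonsymmetric operads Dias and Dend.*

**(b)** *For $n\ge2$, $\mathrm{Perm}\langle n\rangle\cong H_n$ and $\mathrm{Leib}\langle n\rangle\cong\mathrm{Zinb}\langle n\rangle\cong\mathrm{Lie}(n)$.*

**(c)** *With $\rho=\operatorname{ch}\mathrm{PreLie}$,*
$$\operatorname{Ch}\mathrm{Perm}=(p_1-1)\exp\Big(\sum_{k\ge1}\frac{p_k}k\Big)+1,$$
$$\operatorname{Ch}\mathrm{Dias}=\sum_{n\ge2}\Big(p_1^n-\frac1n\sum_{d\mid n}\varphi(d)p_d^{n/d}\Big),$$
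$$\rho\,(1+\operatorname{Ch}\mathrm{PreLie})=p_1(1+\rho+\rho^2),$$
$$\operatorname{Ch}\mathrm{Dend}=1-p_1-\sqrt{1-4p_1}-N,\qquad N=\sum_{n\ge1}\frac1{2n}\sum_{d\mid n}\varphi(d)\binom{2n/d}{n/d}p_d^{n/d}.$$

The paper [1] also conjectures an explicit expansion of $\operatorname{Ch}\mathrm{PreLie}$. That expansion is not part of the theorem. It was later deduced from (c) in [4].

### Previous proofs

In [1], part (a) is proved by testing the five diassociative and three dendriform relations against (1) and (2). Observations in the same paper allow a shorter route: check Perm, tensor with the classical cyclic operads, and take quadratic duals. Moulds [2] give another route, which needs an embedding theorem into an operad of rational functions.

Parts (b) and (c) are the deeper ones. For Zinb, Dend and PreLie, the proof in [1] needs three ingredients:

- the Koszulness of each operad;
- the Getzler–Kapranov theorem relating cyclic bar complexes to the plethystic Legendre transform;
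- the computation of three such transforms.

For Leib it quotes [7, Cor. 6.8]. I know of no more elementary proof of (b) and (c). The later papers [3, 4] take the Dend and PreLie formulas as input.

### What is new

For (a), we realise Perm inside the endomorphism operad of a symplectic plane, where the larger symmetry is visible. The relations of the second diagram are then the image of an equivariant map, so they are automatically stable. This description of the relations is the known splitting construction [11, 12, 13].

The main simplification is in (b) and (c). One short induction, the flow lemma of §4, gives a surjection for each of Leib, PreLie and Dend. A dimension count shows that it is bijective. Zinb needs only a map on words. All three ingredients listed above disappear, as does the appeal to [7, Cor. 6.8].

Two of these surjections are known maps. The Lie one goes back to Kontsevich [8]. The pre-Lie one is due to Chapoton [5]. He builds it by several inductions on rooted trees, and his proof that it is bijective relies on the theorem that free pre-Lie algebras are free Lie algebras [4, 14]. Here that theorem is a by-product. To my knowledge, the dendriform case is new, as is the derivation of the PreLie and Dend formulas from these maps.

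## 2. Conventions and inputs

### Cyclic and anticyclic operads

We use the standard definition in the language of invariant forms (see [7], [5, §§2–3]). Let $O(I)$ be the space of multilinear operations in the variables $x_i$, $i\in I$. Let $\varepsilon=1$ (cyclic) or $\varepsilon=-1$ (anticyclic).

An *$\varepsilon$-cyclic structure* consists of spaces $O\langle I\rangle$, $|I|\ge2$, forming a right $O$-module, and an element $\langle x_1,x_2\rangle=\varepsilon\langle x_2,x_1\rangle$. Being a right module means that one may rename variables and substitute operations for them. The only axiom is that, for each $i\in I$, every $f\in O\langle I\rangle$ can be written uniquely as
$$f=\langle x_i,\partial_if\rangle,\qquad \partial_if\in O(I\setminus i). \tag{3}$$

Define $\tau$ by $\langle a(x_1,\dots,x_n),x_{n+1}\rangle=\langle\tau a(x_2,\dots,x_{n+1}),x_1\rangle$. In terms of the resulting action of $\mathfrak S_{n+1}$ on $O(n)$, the definition becomes the usual axioms: for $b\in O(m)$,
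$$\tau1=\varepsilon1,\qquad \tau(a\circ_ib)=\tau a\circ_{i-1}b\quad(i>1),\qquad \tau(a\circ_1b)=\varepsilon\,\tau b\circ_m\tau a. \tag{4}$$

We use four standard formal facts.

- **(F1)** The endomorphism operad of a symplectic vector space is anticyclic. Here $O\langle I\rangle$ is the space of multilinear forms.
- **(F2)** The aritywise tensor product of an $\varepsilon$-cyclic and an $\varepsilon'$-cyclic operad is $\varepsilon\varepsilon'$-cyclic.
- **(F3)** For an $\mathfrak S_3$-module $E$ and either $\varepsilon$, the free operad $F(E)$ on the binary operations $E$ is $\varepsilon$-cyclic, with $F(E)\langle3\rangle=E$. Its expressions are unrooted trivalent trees decorated by $E$, with oriented inner edges. Reversing an edge multiplies by $\varepsilon$.
- **(F4)** By (4), the action is determined on generators. Suboperads and ideals generated by stable subspaces are stable. An operad morphism between $\varepsilon$-cyclic operads is equivariant if it is so on generators.

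The diagram $\mathrm{Com}\leftarrow\mathrm{Ass}\leftarrow\mathrm{Lie}$ is cyclic [7, 8]. The module $\mathrm{Com}\langle n\rangle$ is trivial, $\mathrm{Ass}\langle n\rangle$ has the cyclic words as a basis, and $\langle[x,y],z\rangle$ is alternating.

### The underlying operads

We use the usual descriptions of the six ordinary operads. None involves a cyclic action.

- $\mathrm{Perm}$ is defined by $(xy)z=x(yz)=x(zy)$. The space $\mathrm{Perm}(n)$ has basis $e_1,\dots,e_n$, where $e_m$ is any monomial starting with $x_m$. Moreover $\mathrm{Dias}=\mathrm{Perm}\otimes\mathrm{Ass}$ and $\mathrm{Leib}=\mathrm{Perm}\otimes\mathrm{Lie}$ [6].
- The free Zinbiel algebra has the nonempty words as a basis. For a letter $v$, the word $vw$ is $v\prec w$, and $*$ is the shuffle product [9].
- The free dendriform algebra has the vertex-labelled planar binary trees as a basis. The tree with root $v$ and possibly empty subtrees $a,b$ is $a\succ v\prec b$ [9].
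- The free pre-Lie algebra has the labelled rooted trees as a basis [10].

We also use the Poincaré–Birkhoff–Witt theorem, the equality $\dim\mathrm{Lie}(n)=(n-1)!$, and Ree's theorem [15]: among linear combinations of nonempty words, the Lie polynomials are exactly those orthogonal to all shuffle products of two nonempty words.

## 3. Proof of (a)

### The first diagram

For vectors $x=(x',x'')$ and $y=(y',y'')$ in $\mathbb Q^2$, put
$$xy=y'\,x,\qquad \langle x,y\rangle=x''y'-x'y''.$$
This is a Perm algebra with a symplectic form. A multilinear form is determined by its values at the vectors $x_i=(1,t_i)$, and at these vectors
$$\langle e_m(x_1,\dots,x_n),x_{n+1}\rangle=t_m-t_{n+1}.$$

These $n$ differences form a basis of the linear forms in $t_1,\dots,t_{n+1}$ with coefficient sum zero. That space is $\mathfrak S_{n+1}$-stable and equals $H_{n+1}$. By (F1), Perm is therefore an anticyclic suboperad of $\operatorname{End}(\mathbb Q^2)$, and $\mathrm{Perm}\langle n\rangle=H_n$.

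Tensoring Perm with $\mathrm{Com}\leftarrow\mathrm{Ass}\leftarrow\mathrm{Lie}$ gives the first diagram, which is anticyclic by (F2). Writing $(xyz)$ for a cyclic word, we have
$$\langle x\dashv y,z\rangle=(t_x-t_z)\otimes(xyz),\qquad \langle x\vdash y,z\rangle=(t_y-t_z)\otimes(xyz),$$
which gives (1). The identity $t_m-t_{n+1}=(t_m-t_1)-(t_{n+1}-t_1)$ also gives Chapoton's formula $\tau e_m=e_{m-1}-e_n$, where $e_0=0$.

### The second diagram

Let $P=F(E)/(R)$ be a binary quadratic operad with a cyclic structure, where $E=P\langle3\rangle$. The space $R$ is the kernel of $F(E)\langle4\rangle\to P\langle4\rangle$, so it is $\mathfrak S_4$-stable.

Let $G$ be the free anticyclic operad on $H_3^*\otimes E$. The canonical map
$$E\to H_3\otimes(H_3^*\otimes E),\qquad \mu\mapsto\sum_{m=1}^2e_m\otimes(e_m^*\otimes\mu),$$
is $\mathfrak S_3$-equivariant. By (F2)–(F4), it extends to a morphism of cyclic operads
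$$\delta:F(E)\to\mathrm{Perm}\otimes G.$$

Let $R'$ be the span of the coefficients of $e_1,e_2,e_3$ in the elements of $\delta(R)$. It is the image of the equivariant contraction $H_4^*\otimes\delta(R)\to G\langle4\rangle$, so it is $\mathfrak S_4$-stable. Hence $G/(R')$ is anticyclic, functorially in $P$.

It remains to recognise these operads. For $P=\mathrm{Ass}$, name the generators by
$$\delta(xy)=e_x\otimes(x\prec y)+e_y\otimes(x\succ y).$$
In $\delta$ of a monomial, the coefficient of $e_v$ is found by replacing each product by $\prec$, $\succ$ or $*$, according as $v$ lies in its left factor, its right factor or neither. Associativity thus gives the dendriform axioms
$$(x\prec y)\prec z=x\prec(y*z),\quad (x\succ y)\prec z=x\succ(y\prec z),\quad (x*y)\succ z=x\succ(y\succ z). \tag{5}$$

For $P=\mathrm{Com}$ we get (5) together with $x\succ y=y\prec x$. This is Zinb, with its usual map from Dend.

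For $P=\mathrm{Lie}$, write $\delta[x,y]=e_x\otimes(x\triangleleft y)-e_y\otimes(y\triangleleft x)$. The Jacobi identity $[[x,y],z]-[[x,z],y]=[x,[y,z]]$ is alternating, so its three coefficients give the same relation up to renaming. This relation is the pre-Lie axiom
$$(x\triangleleft y)\triangleleft z-(x\triangleleft z)\triangleleft y=x\triangleleft[y,z],\qquad\text{where }[y,z]=y\triangleleft z-z\triangleleft y. \tag{6}$$
The induced map to Dend is $x\triangleleft y\mapsto x\prec y-y\succ x$. The map in [1] has the opposite sign. The two differ by the automorphism $\triangleleft\mapsto-\triangleleft$, which is anticyclic by (F4).

To obtain (2), note that
$$\delta\langle xy,z\rangle=(t_x-t_z)\otimes\langle x\prec y,z\rangle+(t_y-t_z)\otimes\langle x\succ y,z\rangle$$
is invariant under rotation of $x,y,z$. The coefficients of $t_x$ in its three rotations are the three members of (2). Since $\mathrm{PreLie}\to\mathrm{Dend}$ is injective in arity 2, it follows that in PreLie
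$$\langle x\triangleleft y,z\rangle=\langle x,[y,z]\rangle. \tag{7}$$

### Uniqueness and the nonsymmetric case

Rules (1) and (2) determine $\tau$ on the generators of Dias and Dend. In arity 2, the other four operads are subspaces or quotients of these two. So (F4) gives uniqueness.

The rules also show that $\tau$ preserves the span of $\dashv,\vdash$ and the span of $\prec,\succ$. By (4), it preserves the nonsymmetric operads they generate and is uniquely determined there. ∎

## 4. The flow lemma

From now on we identify an operad with the multilinear part of its free algebra, an $\mathfrak S$-module. Let $V$ be the span of the variables, so that $\operatorname{ch}V=p_1$. Tensor products of such spaces, and hence tensor and symmetric algebras, are taken in the multilinear sense:
$$(M\cdot M')(I)=\bigoplus_{I=J\sqcup J'}M(J)\otimes M'(J').$$
Both $\operatorname{ch}M$ and the *dimension series* $\sum_n\dim M(n)\,u^n/n!$ are multiplicative.

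For an $\varepsilon$-cyclic operad $O$ and $n\ge2$, put
$$K_O(n)=H_n\otimes O\langle n\rangle .$$
By (3), the map $i\otimes f\mapsto x_i\otimes\partial_if$ identifies $\mathbb Q^n\otimes O\langle n\rangle$ with $(V\cdot O)(n)$. Since $H_n\cong\mathbb Q^n/(1,\dots,1)$, the module $K_O$ is the quotient of $V\cdot O$ by the elements $\sum_ix_i\otimes\partial_if$. In particular,
$$\operatorname{ch}K_O=p_1\operatorname{ch}O-\operatorname{Ch}O,\qquad \dim K_O(n)=(n-1)\dim O(n-1). \tag{8}$$

**Flow lemma.** *Let $O$ be $\varepsilon$-cyclic and generated by binary operations. Let $s:O\cdot O\to Z$ be a map of $\mathfrak S$-modules with $s(b,a)=-\varepsilon\,s(a,b)$. Suppose that for every $f\in O\langle3\rangle$ the identity*
$$\sum_is(x_i,\partial_if)=0 \tag{9}$$
*holds with arbitrary operations substituted for the three variables. Then $x_i\otimes a\mapsto s(x_i,a)$ induces a surjection $K_O\to\operatorname{im}s$.*

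Think of $s(a,b)$ as a current along the edge joining $a$ to $b$ in the tree $\langle a,b\rangle$. Then (9) is Kirchhoff's law at a vertex.

*Proof.* We show by induction on $|I|$ that, for $a\in O(I)$ and $b\in O(J)$ with $I\cap J=\emptyset$,
$$s(a,b)=\sum_{i\in I}s\big(x_i,\partial_i\langle a,b\rangle\big). \tag{10}$$
This is clear if $a$ is a variable. Otherwise we may assume that $a=\mu(a_1,a_2)$ with $\mu$ binary. By (3), there are binary operations $\mu',\mu''$ with
$$\langle\mu(x_1,x_2),x_3\rangle=\langle x_1,\mu'(x_2,x_3)\rangle=\langle x_2,\mu''(x_1,x_3)\rangle .$$
Substituting $a_1,a_2,b$ here and in (9) gives
$$\langle a,b\rangle=\langle a_1,\mu'(a_2,b)\rangle=\langle a_2,\mu''(a_1,b)\rangle,$$
$$s(a,b)=s(a_1,\mu'(a_2,b))+s(a_2,\mu''(a_1,b)).$$
Applying the induction hypothesis to the last two terms proves (10).

By (10), $s$ maps $V\cdot O$ onto $\operatorname{im}s$. Now write any $f$ as $\langle a,x_j\rangle$. Then $s(x_j,\partial_jf)=\varepsilon\,s(x_j,a)=-s(a,x_j)$. So (10) with $b=x_j$ says that $\sum_is(x_i,\partial_if)=0$, and the map factors through $K_O$. ∎

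**Corollary.** *Let $A$ be PreLie, or Dend with $a\triangleleft b=a\prec b-b\succ a$. Put $[a,b]=a\triangleleft b-b\triangleleft a$. Then there is an equivariant surjection*
$$K_A\to(A\triangleleft A)/[A,A].$$

*Proof.* Let $s(a,b)$ be the class of $a\triangleleft b$ modulo $[A,A]$. It is symmetric. In each case $A\langle3\rangle$ is spanned by the permutations of a single element $f$, so there is one instance of (9) to check.

For PreLie, (7) gives $f=\langle x,[y,z]\rangle=\langle y,x\triangleleft z\rangle=-\langle z,x\triangleleft y\rangle$. The sum (9) is the class of
$$x\triangleleft[y,z]+(x\triangleleft z)\triangleleft y-(x\triangleleft y)\triangleleft z,$$
which is zero by (6).

For Dend, (2) gives $f=\langle x,y*z\rangle=-\langle y,z\succ x\rangle=-\langle z,x\prec y\rangle$. The sum (9) is the class of $x\triangleleft(y*z)-(z\succ x)\triangleleft y-(x\prec y)\triangleleft z$. This expands to
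$$\big(x\prec(y*z)-(x\prec y)\prec z\big)+\big(z\succ(x\prec y)-(z\succ x)\prec y\big)+\big(y\succ(z\succ x)-(y*z)\succ x\big),$$
which is zero by (5). ∎

## 5. Proof of (b) and (c)

### Perm and Dias

By §3, $\mathrm{Perm}\langle n\rangle=H_n=K_{\mathrm{Com}}(n)$ and $\mathrm{Dias}\langle n\rangle=K_{\mathrm{Ass}}(n)$. Both formulas follow from (8) on inserting
$$\operatorname{ch}\mathrm{Com}=\exp\Big(\sum_k\frac{p_k}k\Big)-1,\qquad \operatorname{Ch}\mathrm{Com}=\operatorname{ch}\mathrm{Com}-p_1,$$
$$\operatorname{ch}\mathrm{Ass}=\sum_{n\ge1}p_1^n,\qquad \operatorname{Ch}\mathrm{Ass}=\sum_{n\ge2}\frac1n\sum_{d\mid n}\varphi(d)p_d^{n/d}.$$

### Leib

Apply the flow lemma to $O=\mathrm{Lie}$ and $s(a,b)=[a,b]$. Condition (9) is the Jacobi identity. We get a surjection
$$\mathrm{Leib}\langle n\rangle=K_{\mathrm{Lie}}(n)\to\mathrm{Lie}(n).$$
Both sides have dimension $(n-1)!$, so it is an isomorphism.

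### Zinb

For $n\ge2$, define $\pi:\mathrm{Zinb}(n)\to\mathrm{Zinb}\langle n\rangle$ on words by $\pi(v\prec w)=\langle v,w\rangle$, where $v$ is the first letter. It is equivariant, and surjective by (3).

We have $\pi(a\prec b)=\langle a,b\rangle$ for all words $a,b$. This is the definition if $a$ is a letter. If $a=v\prec w$, then (5) and (2) give
$$\pi(a\prec b)=\pi(v\prec(w*b))=\langle v,w*b\rangle=\langle a,b\rangle .$$
By antisymmetry, $\pi$ kills every shuffle $a*b=a\prec b+b\prec a$.

By Ree's theorem, $\pi$ therefore induces a surjection $\mathrm{Lie}(n)^*\to\mathrm{Zinb}\langle n\rangle$. Both sides have dimension $(n-1)!$. Representations of $\mathfrak S_n$ are self-dual, so $\mathrm{Zinb}\langle n\rangle\cong\mathrm{Lie}(n)$.

### PreLie

Let $A=\mathrm{PreLie}$. A rooted tree is a root together with a set of rooted trees, so $A\cong V\cdot S(A)$. Thus $\rho=p_1\operatorname{ch}S(A)$, and the dimension series $r$ of $A$ satisfies $r=ue^r$.

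Put $Y=V\oplus K_A$. Since $A=V\oplus(A\triangleleft A)$, the corollary gives a surjection $Y\to A/[A,A]$. By Maschke's theorem it lifts to an equivariant map $Y\to A$. The image generates the positively graded Lie algebra $A$. Passing to the enveloping algebra and using Poincaré–Birkhoff–Witt, we get an equivariant surjection
$$T(Y)\to U(A)\cong S(A). \tag{11}$$

By (8), the dimension series of $Y$ is $g=u+ur-\int_0^ur$, so $g'=1+ur'$. Differentiating $r=ue^r$ gives $1+ur'=r'e^{-r}$. Hence $g=1-e^{-r}$.

The two sides of (11) therefore have the same dimension series, $1/(1-g)=e^r$, so (11) is an isomorphism. Taking characters gives $\rho\,(1-\operatorname{ch}Y)=p_1$. By (8), this reads
$$\rho\,(1-p_1-p_1\rho+\operatorname{Ch}\mathrm{PreLie})=p_1,$$
which is the formula in (c). The bijectivity of (11) also shows that $A$ is the free Lie algebra on $Y$.

### Dend

Let $A=\mathrm{Dend}$. Here $[a,b]=a*b-b*a$. We compute the characters of $A/(A\triangleleft A)$ and $A/[A,A]$, and subtract.

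Let $A_+$ be the associative algebra $(A,*)$ with a unit adjoined. The axioms (5) say that $\succ$ and $\prec$ make $A$ an $A_+$-bimodule. The tree basis says that this bimodule is free:
$$A_+\cdot V\cdot A_+\cong A,\qquad a\otimes v\otimes b\mapsto a\succ v\prec b .$$
Thus $\operatorname{ch}A_+=C(p_1)$, where $C(u)=\sum c_nu^n$ is the Catalan series, defined by $C=1+uC^2$. Recall that
$$2uC=1-\sqrt{1-4u},\qquad \frac1{1-uC}=C,\qquad \log C=\sum_{k\ge1}\frac1{2k}\binom{2k}ku^k .$$

*The first quotient.* Dividing by $A\triangleleft A$ identifies the left and right actions on the free bimodule. So $A/(A\triangleleft A)\cong V\cdot A_+$, by $a\otimes v\otimes b\mapsto v\otimes(b*a)$. Its character is $p_1C(p_1)$.

*The second quotient.* Let $W=V\prec A_+$, which has character $p_1C(p_1)$. Then $A_+=T(W)$, a fact due to Loday and Ronco [16] which we prove as follows. For $a=a'\succ v'\prec b'$ and $m=v\prec b$, we have
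$$a\succ v\prec b=a*m-a'\succ v'\prec(b'*m).$$
Induction on the degree of $a$ gives $A=W+A*A$, so $T(W)\to A_+$ is onto. It is bijective because $1/(1-uC)=C$.

Hence $A/[A,A]$ is the space of nonempty cyclic words in $W$. By Pólya's necklace formula, its character is
$$\sum_{d\ge1}\frac{\varphi(d)}d\log\frac1{1-p_dC(p_d)}=\sum_{d\ge1}\frac{\varphi(d)}d\log C(p_d)=N .$$

*Conclusion.* The space $(A\triangleleft A)/[A,A]$ has character $N-p_1C(p_1)$. Since $\frac12\binom{2n}n=(2n-1)c_{n-1}$, its dimension in degree $n\ge2$ is
$$(n-1)!\,(2n-1)c_{n-1}-n!\,c_{n-1}=(n-1)\,(n-1)!\,c_{n-1}=\dim K_A(n).$$
So the surjection of the corollary is an isomorphism. By (8),
$$p_1\big(C(p_1)-1\big)-\operatorname{Ch}\mathrm{Dend}=N-p_1C(p_1).$$
Therefore $\operatorname{Ch}\mathrm{Dend}=2p_1C(p_1)-p_1-N$, which is the formula in (c). This completes the proof of the theorem. ∎

## References

1. F. Chapoton, *On some anticyclic operads*, Algebr. Geom. Topol. 5 (2005), 53–69; arXiv:math/0411508.
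2. F. Chapoton, *The anticyclic operad of moulds*, Int. Math. Res. Not. (2007); arXiv:math/0609436.
3. F. Chapoton, *Le module dendriforme sur le groupe cyclique*, Ann. Inst. Fourier 58 (2008), 2333–2350.
4. F. Chapoton, *Free pre-Lie algebras are free as Lie algebras*, Canad. Math. Bull. 53 (2010); arXiv:0704.2153.
5. F. Chapoton, *Fine structures inside the PreLie operad*, Proc. Amer. Math. Soc. 140 (2012); arXiv:1010.3176.
6. F. Chapoton, *Un endofoncteur de la catégorie des opérades*, in Dialgebras and Related Operads, Lecture Notes in Math. 1763, Springer, 2001.
7. E. Getzler and M. Kapranov, *Cyclic operads and cyclic homology*, in Geometry, Topology and Physics, International Press, 1995.
8. M. Kontsevich, *Formal (non)commutative symplectic geometry*, in The Gelfand Mathematical Seminars 1990–1992, Birkhäuser, 1993.
9. J.-L. Loday, *Dialgebras*, in Dialgebras and Related Operads, Lecture Notes in Math. 1763, Springer, 2001.
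10. F. Chapoton and M. Livernet, *Pre-Lie algebras and the rooted trees operad*, Int. Math. Res. Not. (2001), 395–408.
11. B. Vallette, *Manin products, Koszul duality, Loday algebras and Deligne conjecture*, J. Reine Angew. Math. 620 (2008); arXiv:math/0609002.
12. C. Bai, O. Bellier, L. Guo and X. Ni, *Splitting of operations, Manin products, and Rota–Baxter operators*, Int. Math. Res. Not. (2013).
13. V. Gubarev and P. Kolesnikov, *Operads of decorated trees and their duals*, Comment. Math. Univ. Carolin. 55 (2014).
14. L. Foissy, *Finite-dimensional comodules over the Hopf algebra of rooted trees*, J. Algebra 255 (2002).
15. R. Ree, *Lie elements and an algebra associated with shuffles*, Ann. of Math. 68 (1958).
16. J.-L. Loday and M. Ronco, *Hopf algebra of the planar binary trees*, Adv. Math. 139 (1998).
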